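\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Example}[lemma]{\sc Example}
\newtheorem{Counterexample}[lemma]{\sc Counter-Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ass}{\mathcal{A}ss}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ct}{\mathrm{ct}}
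\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{Good algebras and homotopical Sweedler duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear duality and the derived Sweedler dual form an adjunction between coalgebras and algebras over a cofibrant dg operad. Roca i Lucio proved that it is an equivalence of $\infty$-categories on objects whose homology is degree-wise finite dimensional and bounded on one side. We replace both assumptions by a cohomological condition. For any cofibrant operad in characteristic zero, we show that the derived Sweedler dual commutes with homology whenever the homology algebra is \emph{good}, in a sense modelled on Serre's good groups. The adjunction is therefore an equivalence on all objects with good and complete homology. For formal operads, no weaker condition on the homology algebra suffices. We make this condition explicit for associative and commutative algebras. Finally, we characterize the largest equivalence contained in the adjunction for non-negatively graded algebras, and we describe it completely in the commutative case.
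\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $C$ be a coassociative coalgebra over a field $\kk$. Its dual $C^*$ is a topological algebra, and $C$ is the space of continuous functionals on it. Once the topology is forgotten, the best available approximation to $C$ is the Sweedler dual $(C^*)^\circ$ of \cite{Swe}. It gives back $C$ when $C$ is finite dimensional, but also in many other cases. For instance, the topology of $\kk[[x]]$ is determined by its product. The coalgebras that can be recovered in this way were studied by E. Taft in \cite{Taf} and by R. Heyneman and D. Radford in \cite{HR}.

\medskip

V. Roca i Lucio constructed a homotopical version of this duality in \cite{RiL}, as one side of his \textit{duality square}. For any cofibrant dg operad $\PP$, it is an adjunction of $\infty$-categories
\[
(-)^* : \mathsf{dg}~\PP\text{-}\mathsf{coalg}~[\mathsf{Q.iso}^{-1}] \;\rightleftarrows\; \mathsf{dg}~\PP\text{-}\mathsf{alg}~[\mathsf{Q.iso}^{-1}]^{\mathsf{op}} : \RR(-)^\circ~.
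\]
The duality square was later extended to positive characteristic in \cite{LGR}, and the left hand side was identified with homotopy coherent coalgebras in \cite{PRY}. Let us call an algebra $B$ \textit{reflexive} if $B \to (\RR B^\circ)^*$ is a quasi-isomorphism. By \cite[Theorem 2]{RiL}, the adjunction is an equivalence on objects whose homology is degree-wise finite dimensional and bounded above or below. In particular, such algebras are reflexive.

\medskip

This hypothesis only involves the underlying graded vector space, and it forces \textit{every} multilinear operation to be continuous. It leaves out $\kk[[x]]$, as well as $\kk[x,y]/(xy)$ with $|x|=2$ and $|y|=-2$. These algebras carry many discontinuous multilinear operations, which may occur as higher operations or as components of $\infty$-morphisms. To go further, one has to make such operations continuous up to homotopy.

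\medskip

\textbf{Main results.} Let $\OO=\HH_*(\PP)$. A graded $\OO$-algebra $H$ has an ordinary Sweedler dual $H^\circ$, and hence a completion $\widehat H=(H^\circ)^*$. We call $H$ \textit{complete} if $H\cong\widehat H$, and \textit{good} if its Andr\'e--Quillen cohomology agrees with the continuous cohomology of $\widehat H$, see Definition \ref{def: good}. This imitates the good groups of J.-P. Serre \cite[I.2.6]{Ser}.

\begin{theoremintro}[Theorem \ref{thm: main}]\label{intro 1}
Let $\PP$ be a cofibrant dg operad over a field of characteristic zero.
\begin{enumerate}
\item If $B$ is a dg $\PP$-algebra with good homology, then $\HH_*(\RR B^\circ)\cong \HH_*(B)^\circ$.
\item Linear duality is an anti-equivalence from the $\infty$-category of dg $\PP$-coalgebras $C$ such that $\HH_*(C)^*$ is good and complete to the $\infty$-category of dg $\PP$-algebras with good and complete homology.
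\item If $\PP$ is formal, these conditions on the homology algebra are the weakest possible.
\end{enumerate}
\end{theoremintro}

An algebra whose tensor powers are all degree-wise finite dimensional is good and complete, so Theorem \ref{intro 1} contains \cite[Theorem 2]{RiL}. No formality of $B$ is assumed. The proof is an obstruction argument in the tradition of the filtered models of \cite{HS} and of the comparison theorem of \cite{GM}.

\medskip

In Sections 3 and 4, we translate the hypothesis into ring theory. We write $H^+=\kk\oplus H$ for the algebra obtained by adding a unit, and \textit{half-bounded} for bounded above or bounded below.

\begin{theoremintro}[Propositions \ref{prop: serre} and \ref{prop: semilocal}]\label{intro 2}
Let $H$ be a graded associative algebra and let $\Lambda=H^+$. The following are equivalent.
\begin{enumerate}
\item Every $\mathcal A_\infty$-algebra with homology $H$ is reflexive.
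\item The algebra $\Lambda$ is the limit of its finite dimensional quotients $\Lambda/I$, and $\colim_I\Ext_{\Lambda/I}\cong\Ext_\Lambda$ on finite dimensional modules.
\end{enumerate}
If $\Lambda$ is half-bounded and semi-local with radical $J$, they hold if and only if $\Lambda$ is $J$-adically complete and every $\Tor_s^\Lambda(\Lambda/J,\Lambda/J)$ is degree-wise finite dimensional.
\end{theoremintro}

A unital graded commutative algebra is \textit{formally finite} if it is a product of algebras $\Lambda^i$, where $\Lambda^i_0$ is a complete Noetherian local ring with residue field finite over $\kk$ and each $\Lambda^i_n$ is a finitely generated $\Lambda_0^i$-module. There is also a restriction on the number of factors, which is void in the absence of measurable cardinals, see Definition \ref{def: formally finite}.

\begin{theoremintro}[Proposition \ref{prop: noetherian}, Theorems \ref{thm: graded com} and \ref{thm: connective com}]\label{intro 3}
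Let $H$ be a graded commutative algebra.
\begin{enumerate}
\item If $H^+$ is Noetherian, then $\HH_*(\RR B^\circ)\cong H^\circ$ for every $\CC_\infty$-algebra $B$ with homology $H$.
\item If $H$ is half-bounded, then all $\CC_\infty$-algebras with homology $H$ are reflexive if and only if $H^+$ is formally finite.
\item If $H$ is non-negatively graded, then any given $\CC_\infty$-algebra with homology $H$ is reflexive if and only if $H^+$ is formally finite.
\end{enumerate}
\end{theoremintro}

The last point determines the largest equivalence contained in the adjunction, in that range of degrees. Proposition \ref{prop: connective} gives a necessary and sufficient cohomological criterion in the same range for any non-negatively graded operad. One might hope that an algebra is always reflexive exactly when its homology is. This fails for associative algebras, see Counter-Example \ref{counterexample}. We do not obtain a description of all reflexive algebras with homology in arbitrary degrees, nor an explicit list of the good and complete Lie algebras.

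\medskip

The ring-theoretic steps have classical predecessors. For ungraded commutative algebras, the description of complete algebras is essentially that of \cite{HR}. For ungraded conilpotent coalgebras, the comparison of $\Ext$ groups in Proposition \ref{prop: semilocal} is due to L. Positselski \cite{Pos}. Complete Noetherian algebras play a similar role in the Koszul duality of \cite{BM}. The reflexivity of dg categories studied in \cite{BGO} is a different notion from ours.

\subsection*{Conventions}
The field $\kk$ has characteristic zero and degrees are homological. We write $V^*$ for the graded dual of $V$, and we say that $V$ is of \textit{finite type} if it is degree-wise finite dimensional. \textit{Finite dimensional} and \textit{cofinite} refer to the total dimension. Ideals, modules, products and limits are taken in the graded sense. A map $(C^*)^{\otimes n}\to D^*$ is \textit{continuous} if it is the transpose of a map $D\to C^{\otimes n}$. Continuous maps are stable under composition. The operads $\Ass$, $\Com$ and $\Lie$ are non-unital. Other notations follow \cite{LV,RiL}.

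\section{Recollections}

This section collects the results of operadic calculus on which we rely.

\subsection{The derived Sweedler dual}
Over any dg operad $\PP$, the Sweedler dual of an algebra $B$ is a coalgebra $B^\circ\subseteq B^*$ such that morphisms $C\to B^\circ$ correspond naturally to morphisms $B\to C^*$. When $\PP$ is cofibrant, dg $\PP$-coalgebras form a model category, with quasi-isomorphisms as weak equivalences and monomorphisms as cofibrations \cite{LGL}, and this adjunction is a Quillen adjunction \cite[Section 2]{RiL}. On homotopy categories, we get bijections
\begin{equation}\label{eq: adjunction}
[C,\RR B^\circ]\cong[B,C^*]~,\qquad p\mapsto p^*\epsilon_B~,
\end{equation}
where $\epsilon_B:B\to(\RR B^\circ)^*$ is the canonical map. Restriction along a quasi-isomorphism of cofibrant operads is a Quillen equivalence, both for algebras and for coalgebras \cite{LGL}. It commutes with $(-)^*$, hence with $\RR(-)^\circ$. We may thus change the cofibrant model of $\PP$ freely.

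\begin{Definition}[Reflexive algebra]
An algebra $B$ is \textit{reflexive} if $\epsilon_B$ is a quasi-isomorphism. A coalgebra $C$ is \textit{coreflexive} if the unit $\eta_C:C\to\RR(C^*)^\circ$ is a quasi-isomorphism.
\end{Definition}

These objects span the largest full subcategories on which the adjunction of $\infty$-categories is an equivalence. Since $\eta_C^*\epsilon_{C^*}=\id$, a coalgebra $C$ is coreflexive if and only if $C^*$ is reflexive. In that case $[D,C]\cong[C^*,D^*]$ for all $D$, so every morphism $C^*\to D^*$ is continuous on homology.

\subsection{Bar constructions and $\infty$-morphisms}\label{sub: bar}
Let $\CC$ be a conilpotent curved cooperad with curvature $\theta$, and let $\pr:\mathscr S(\CC)(A)\to A$ be the projection from the cofree $\CC$-coalgebra on a dg module $A$. A map $\mu:\mathscr S(\overline\CC)(A)\to A$ of degree $-1$ induces, together with $d_\CC$ and $d_A$, a coderivation $\partial_\mu$ of $\mathscr S(\CC)(A)$. The operator $\Theta=(\theta\circ\id)\Delta$ commutes with morphisms and coderivations of $\CC$-coalgebras. The sum $\partial_\mu^2+\Theta$ is a coderivation, and it vanishes exactly when $\mu$ is an $\Omega\CC$-algebra structure. One then obtains the bar construction $\BB A$.

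An \textit{$\infty$-morphism} $f:A\rightsquigarrow W$ is a map $f:\BB A\to W$ whose extension to a morphism of coalgebras $F:\BB A\to\BB W$ commutes with the coderivations. We always denote such extensions by capital letters. A map $\mathscr S(\CC)(C^*)\to D^*$ is \textit{continuous} if every element of $\CC$ gives a continuous operation. Thus continuous algebra structures on $C^*$ are the same as coalgebra structures on $C$. We use the following facts from \cite{LG1,LG2,LGL}, see also \cite{LGR} and \cite[Section 2.4]{RiL}.

\begin{enumerate}
\item[(F1)] The operad $\Omega\CC$ is cofibrant and $\Omega\BB A\to A$ is a cofibrant resolution. The $\infty$-morphisms $A\rightsquigarrow W$ are the morphisms $\Omega\BB A\to W$, so they represent all elements of $[A,W]$, compatibly with composition.
\item[(F2)] The unit $C\to\widehat\BB\widehat\Omega C$ of the complete bar-cobar adjunction is a fibrant resolution. The morphisms $D\to\widehat\BB\widehat\Omega C$ are the $\infty$-morphisms of coalgebras, that is, the continuous $\infty$-morphisms $C^*\rightsquigarrow D^*$. Hence a continuous $\infty$-morphism represents the dual of an element of $[D,C]$.
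\item[(F3)] By homotopy transfer, every algebra or coalgebra over $\Omega\CC$ is isomorphic in the homotopy category to one with zero differential.
\item[(F4)] Any dg operad $\PP$ has the resolution $\Omega\BB\PP\to\PP$. Here $\BB\PP$ is the cofree conilpotent cooperad on $s\PP\oplus\kk v$, with $v$ of arity $1$ and degree $2$. Its pre-differential is induced by $d_\PP$, by the partial compositions and by $v\mapsto s1$. Its curvature is the projection onto $\kk v$.
\end{enumerate}

\begin{Definition}[Deformation complex]
Let $\phi:A\to W$ be a morphism of $\Omega\CC$-algebras, with structure maps $\mu$ and $\rho$. Its \textit{deformation complex} is
\[
\Def(\phi)=\hom(\BB A,W)~,\qquad \delta h=\pr\big(\partial_\rho\tilde h-(-1)^{|h|}\tilde h\partial_\mu\big)~,
\]
where $\tilde h$ is the coderivation along $\mathscr S(\CC)(\phi)$ which extends $h$. If $\phi$ is the dual of a morphism of coalgebras, the continuous maps form a subcomplex $\Def_\ct(\phi)$.
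\end{Definition}

This is the usual complex for the Andr\'e--Quillen cohomology of $A$ with coefficients in $W$.

\section{The Sweedler dual of a good algebra}

Fix a cofibrant dg operad $\PP$ and set $\OO=\HH_*(\PP)$. For a graded $\OO$-algebra $H$, let $c:H\to\widehat H=(H^\circ)^*$ be the canonical map, where the Sweedler dual is taken over $\OO$. For a dg $\PP$-algebra $B$, there is a unique morphism of $\OO$-coalgebras
\[
\chi_B:\HH_*(\RR B^\circ)\longrightarrow\HH_*(B)^\circ\qquad\text{such that}\qquad \HH_*(\epsilon_B)=\chi_B^*\,c~.
\]
In this section, we find a condition on $\HH_*(B)$ which makes $\chi_B$ an isomorphism.

\subsection{Weights and good algebras}
We use two kinds of cooperads $\CC$, each with a weight grading.
\begin{enumerate}
\item[(a)] The cooperad $\BB\PP$, or $\BB\OO$. Split the graded $\mathbb S$-module $\PP$ as $Z\oplus K$, where $Z$ is the sub-operad of cycles. We give weight $1$ to $sZ$ and weight $2$ to $sK$ and to $v$. For $\BB\OO$, we have $Z=\OO$ and $K=0$.
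\item[(b)] When $\OO$ is $\Ass$, $\Com$ or $\Lie$, its Koszul dual cooperad, with the arity $w+1$ part in weight $w$.
\end{enumerate}
In both cases, the weight zero part is the unit, the curvature is supported in weight $2$, and the pre-differential strictly lowers the weight. Keeping only the part which lowers it by exactly one gives a curved cooperad $\gr\CC$. In case (a), we have $\gr\BB\PP=\BB\PP'$, where $\PP'=Z\oplus\PP/Z$ is the square-zero extension of $Z$, with the differential $\PP/Z\to Z$ induced by $d_\PP$. The projection $\PP'\to\OO$ is a quasi-isomorphism.

We write $f_w$ for the weight $w$ component of a map $f$ defined on $\mathscr S(\CC)(A)$. Suppose that $d_A=0$. The weight $2$ component of $\pr(\partial_\mu^2+\Theta)$ vanishes if and only if $\mu_1$ is an $\OO$-algebra structure. In case (a), it says that the action of $Z$ is associative, unital and zero on boundaries. Likewise, the weight $1$ component of the equation of $\infty$-morphisms says that $f_0$ is a morphism of $\OO$-algebras.

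Graded $\OO$-algebras are thus algebras over $\Omega\gr\CC$, and we form the deformation complexes of their morphisms using $\gr\CC$. In these complexes, $\delta$ raises the weight by exactly one.

\begin{Definition}[Good and complete algebras]\label{def: good}
Let $H$ be a graded $\OO$-algebra. It is \textit{$\CC$-good} if, for every morphism of graded $\OO$-coalgebras $D\to H^\circ$, with dual $\psi:\widehat H\to D^*$, the restriction map
\[
c^\sharp:\Def_\ct(\psi)\longrightarrow\Def(\psi c)
\]
is a quasi-isomorphism. It is \textit{good} if it is $\BB\OO$-good, and \textit{complete} if $c$ is an isomorphism.
\end{Definition}

\begin{lemma}\label{lemma: change of model}
A good algebra is $\BB\PP$-good.
\end{lemma}

\begin{proof}
It suffices to show that $\BB\PP'\to\BB\OO$ induces quasi-isomorphisms on both complexes. Each has the form $\prod_n\hom_{\mathbb S_n}(\gr\CC(n),X(n))$, where $X(n)$ is $\hom(D,(H^\circ)^{\otimes n})$ or $\hom(H^{\otimes n},D^*)$. Filter by the number of vertices of the trees, counting twice those labelled by $v$. This filtration is finite in each weight. On the associated graded, only the differential induced by $d_{\PP'}$ remains. We conclude by the K\"unneth formula and the exactness of $\hom_{\mathbb S_n}(-,X(n))$.
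\end{proof}

\subsection{Obstruction theory}
The cone of a quasi-isomorphism is acyclic, so goodness gives the following property, in which $a$ and $b$ can be chosen homogeneous if $x$ and $y$ are.
\begin{enumerate}
\item[$(\dagger)$] Let $x\in\Def_\ct(\psi)$ be a cocycle of weight $w+1$, and let $y\in\Def(\psi c)$ of weight $w$ satisfy $\delta y=c^\sharp x$. Then $x=\delta a$ and $y=c^\sharp a+\delta b$, with $a$ continuous of weight $w$ and $b$ of weight $w-1$.
\end{enumerate}
We also need a standard way of producing homotopies.

\begin{lemma}\label{lemma: homotopy}
Let $f:A\rightsquigarrow W$ be an $\infty$-morphism between algebras with zero differentials. To any map $h:\BB A\to W$ of degree $1$ one can associate an $\infty$-morphism $f^h$, equal to $f$ in $[A,W]$, such that $f_0^h=f_0$ and such that $f^h_w-\delta h_{w-1}$ only depends on $f$ and on $h_0,\dots,h_{w-2}$. Here $\delta$ is the differential of $\Def(f_0)$.
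\end{lemma}

\begin{proof}
We define a morphism $\Psi$ from $\Omega\BB A$ to the path object $\kk[t,dt]\otimes W$, equal to $f$ at $t=0$, by induction on the weight $w$ of a generator $x\in\BB A$. The element $dx$ only involves generators of weight less than $w$. So $\Psi(dx)$ is defined. It is a cycle, whose value at $t=0$ is $f(dx)=0$. Hence $\Psi(dx)=dt\,\beta(t)$ for a polynomial $\beta$, and we set
\[
\Psi(x)=f(x)+\int_0^t\beta(\tau)\,d\tau+dt\,h(x)~.
\]
Let $f^h$ be the value of $\Psi$ at $t=1$. The polynomial $\beta$ only depends on $f$ and on $h_0,\dots,h_{w-1}$. The contribution of $h_{w-1}$ comes from the part of $d$ which lowers the weight by one, with $f_0$ in all other inputs. It is the constant $\delta h_{w-1}(x)$, up to a global sign that we absorb into $h$.
\end{proof}

\begin{Proposition}\label{prop: obstruction}
Let $B$ be an $\Omega\CC$-algebra whose homology $H$ is $\CC$-good. Then $\chi_B$ is an isomorphism.
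\end{Proposition}

\begin{proof}
By (F3), we may assume that $B=(H,\mu)$ has zero differential.

\medskip

\textit{Step 1. There is a continuous structure $\nu$ on $\widehat H$, with $\nu_1$ its $\OO$-algebra structure, and an $\infty$-morphism $u:B\rightsquigarrow(\widehat H,\nu)$ with $u_0=c$.}

For any continuous map $\nu$ and any map $u$ with these first components, set
\[
R=\partial_\nu^2+\Theta~,\qquad S=\partial_\nu U-U\partial_\mu~.
\]
These are coderivations, the second one along $U$. They vanish when their projections $r$ and $s$ do, and $r$ is continuous. They satisfy
\begin{equation}\label{eq: bianchi 1}
\partial_\nu R-R\partial_\nu=0~,\qquad \partial_\nu S+S\partial_\mu=RU~.
\end{equation}
Let $w\geq1$. Suppose that $\nu_{\leq w}$ and $u_{\leq w-1}$ have been chosen so that $r_{\leq w+1}=0$ and $s_{\leq w}=0$, the higher components of $\nu$ and $u$ being zero for now. This holds for $w=1$, since $c$ is a morphism of $\OO$-algebras. The projections of \eqref{eq: bianchi 1}, in weights $w+3$ and $w+2$ respectively, read
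\[
\delta r_{w+2}=0~,\qquad\delta s_{w+1}=c^\sharp r_{w+2}~.
\]
Apply $(\dagger)$ with $\psi=\id$ to write $r_{w+2}=\delta a$ and $s_{w+1}=c^\sharp a+\delta b$. Adding components $\nu_{w+1}$ and $u_w$ changes $r_{w+2}$ by $\delta\nu_{w+1}$ and $s_{w+1}$ by $c^\sharp\nu_{w+1}+\delta u_w$. It does not affect lower weights. The choice $\nu_{w+1}=-a$ and $u_w=-b$ completes the induction.

\medskip

\textit{Step 2. Let $D$ be a coalgebra with zero differential and let $f:B\rightsquigarrow D^*$. There are a continuous $\infty$-morphism $g:(\widehat H,\nu)\rightsquigarrow D^*$ and a map $h$ such that $gU=f^h$.}

Let $\rho$ be the structure map of $D^*$. By the universal property of $H^\circ$, there is a continuous morphism of $\OO$-algebras $g_0$ with $g_0c=f_0$. For any continuous map $g$ with this first component and any $h$, set
\[
X=\partial_\rho G-G\partial_\nu~,\qquad Y=GU-F^h~,
\]
with projections $x$ and $y$. Then $x$ is continuous, and
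\begin{equation}\label{eq: bianchi 2}
\partial_\rho X+X\partial_\nu=0~,\qquad\partial_\rho Y-Y\partial_\mu=XU~.
\end{equation}
Let $w\geq 1$, and suppose that $g_{\leq w-1}$ and $h_{\leq w-2}$ have been chosen so that $x_{\leq w}=0$ and $y_{\leq w-1}=0$. This holds for $w=1$. As $Y$ is a difference of two morphisms of coalgebras, it lowers the weight by at least $w$, and its leading part is the coderivation $\tilde y_w$. The projections of \eqref{eq: bianchi 2} therefore give
\[
\delta x_{w+1}=0~,\qquad\delta y_w=c^\sharp x_{w+1}~.
\]
Apply $(\dagger)$ with $\psi=g_0$ to write $x_{w+1}=\delta a$ and $y_w=c^\sharp a+\delta b$. By Lemma \ref{lemma: homotopy}, adding components $g_w$ and $h_{w-1}$ changes $x_{w+1}$ by $\delta g_w$ and $y_w$ by $c^\sharp g_w-\delta h_{w-1}$, and does not affect lower weights. We take $g_w=-a$ and $h_{w-1}=b$.

\medskip

\textit{Step 3. Conclusion.} Let $E$ be the coalgebra on $H^\circ$ defined by $\nu$. By \eqref{eq: adjunction}, we have $u=p^*\epsilon_B$ for some $p\in[E,\RR B^\circ]$. By Step 2 and (F1)--(F3), we have $\epsilon_B=q^*u$ for some $q\in[\RR B^\circ,E]$. Then $(pq)^*\epsilon_B=\epsilon_B$, so $pq=\id$ by \eqref{eq: adjunction}. Moreover $(qp)^*u=u$, which gives $\HH_*(qp)^*c=c$, so $\HH_*(qp)=\id$ by the universal property of $H^\circ$. Thus $\HH_*(q)$ is an isomorphism. It is equal to $\chi_B$, because $\HH_*(q)^*c=\HH_*(\epsilon_B)$.
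\end{proof}

\subsection{The duality theorem}
The converse statements rest on the next lemma, where $\CC$ is any conilpotent curved cooperad.

\begin{lemma}\label{lemma: converse}
Let $j:A\to E^*$ be a morphism of $\Omega\CC$-algebras whose adjoint $E\to\RR A^\circ$ is a quasi-isomorphism. For any morphism of coalgebras $D\to E$, with dual $\psi$, the restriction map $\Def_\ct(\psi)\to\Def(\psi j)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The fibrant coalgebras $Q_1=\widehat\BB\widehat\Omega E$ and $Q_2=(\Omega\BB A)^\circ$ represent the functors which send a coalgebra $C$ to the continuous $\infty$-morphisms $E^*\rightsquigarrow C^*$ and to the $\infty$-morphisms $A\rightsquigarrow C^*$, respectively. Composition with $j$ defines a morphism $Q_1\to Q_2$ under $E$. It is a quasi-isomorphism by (F2) and by the hypothesis.

For a dg module $V$, let $\kk\oplus V$ be the counital cocommutative coalgebra in which $V$ is primitive. The functor $V\mapsto D\otimes(\kk\oplus V)$, from dg modules to coalgebras under $D$, preserves colimits, monomorphisms and quasi-isomorphisms. It is thus a left Quillen functor, and its right adjoint sends $Q_1\to Q_2$ to a quasi-isomorphism.

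The dual of $D\otimes(\kk\oplus V)$ is the square-zero extension $D^*\oplus\hom(V,D^*)$. An $\infty$-morphism from $A$ to it which lifts $\psi j$ is the same as a chain map $V\to\Def(\psi j)$. So the right adjoint sends $Q_2$ to $\Def(\psi j)$. In the same way it sends $Q_1$ to $\Def_\ct(\psi)$, and $Q_1\to Q_2$ to the restriction map.
\end{proof}

\begin{Proposition}\label{prop: formal}
Let $H$ be a graded $\OO$-algebra, viewed as an algebra over a cofibrant resolution of $\OO$. It is good if and only if $\chi_H$ is an isomorphism, and it is good and complete if and only if it is reflexive. For $\Ass$, $\Com$ and $\Lie$, goodness may be tested using the Koszul dual cooperad.
\end{Proposition}

\begin{proof}
Let $\CC$ be $\BB\OO$ or the Koszul dual cooperad, so that $\gr\CC=\CC$. The adjoint $\sigma:H^\circ\to\RR H^\circ$ of $c$ satisfies $\chi_H\HH_*(\sigma)=\id$. If $\chi_H$ is an isomorphism, then $\sigma$ is a quasi-isomorphism, and $H$ is $\CC$-good by Lemma \ref{lemma: converse}. The converse is Proposition \ref{prop: obstruction}. This proves the first and the last claims. Finally, $\chi_H^*$ is always injective. So $\HH_*(\epsilon_H)=\chi_H^*c$ is bijective if and only if both $\chi_H$ and $c$ are.
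\end{proof}

\begin{theorem}\label{thm: main}
Let $\PP$ be a cofibrant dg operad.
\begin{enumerate}
\item Let $B$ be a dg $\PP$-algebra with good homology. Then $\chi_B$ is an isomorphism, and $B$ is reflexive if and only if $\HH_*(B)$ is complete.
\item The functors $(-)^*$ and $\RR(-)^\circ$ are inverse anti-equivalences between the $\infty$-category of dg $\PP$-coalgebras $C$ with $\HH_*(C)^*$ good and complete and the $\infty$-category of dg $\PP$-algebras with good and complete homology.
\item Suppose that $\PP$ is formal, and let $H$ be a graded $\OO$-algebra. If $\chi_B$ is an isomorphism for every $B$ with homology $H$, then $H$ is good. If every such $B$ is reflexive, then $H$ is good and complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $\PP$ by $\Omega\BB\PP$. The first point follows from Lemma \ref{lemma: change of model}, Proposition \ref{prop: obstruction} and the equality $\HH_*(\epsilon_B)=\chi_B^*c$. Hence the algebras of the second point are reflexive, and the coalgebras are coreflexive since their duals are among these algebras. The two functors exchange these classes, because $\HH_*(C^*)=\HH_*(C)^*$ and $\HH_*(\RR B^\circ)^*\cong\HH_*(B)$. In the third point, $\PP$ is a cofibrant resolution of $\OO$, and we apply Proposition \ref{prop: formal} to $B=H$.
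\end{proof}

\begin{Corollary}\label{cor: tensor finite}
A graded $\OO$-algebra $H$ such that every $H^{\otimes n}$ is of finite type is good and complete. This applies to half-bounded algebras of finite type.
\end{Corollary}

\begin{proof}
We have $H=H^{**}$ and $(H^*)^{\otimes n}=(H^{\otimes n})^*$, so every map $H^{\otimes n}\to D^*$ is continuous. Hence $H^\circ=H^*$, and $c$ and $c^\sharp$ are isomorphisms.
\end{proof}

\subsection{Algebras concentrated on one side}
For non-negatively graded algebras, the degree can play the role of the weight. This yields a criterion which is also necessary. We assume that $\overline\CC$ is concentrated in positive degrees. This holds in case (b), and for the bar construction of any non-negatively graded operad. Let $\OO_0=\HH_0(\Omega\CC)$.

\begin{Proposition}\label{prop: connective}
Let $C$ be an $\Omega\CC$-coalgebra in non-positive degrees. The algebra $A=C^*$ is reflexive if and only if, for every $\OO_0$-coalgebra $D$ in degree zero and every morphism $\phi:A\to\HH_0(A)\to D^*$, the map $\phi$ is continuous and the inclusion $\Def_\ct(\phi)\subseteq\Def(\phi)$ is a quasi-isomorphism.
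\end{Proposition}

\begin{proof}
If $A$ is reflexive, then $\phi$ is continuous on homology, hence continuous. The second condition follows from Lemma \ref{lemma: converse} with $j=\id$.

Conversely, let $W$ be the dual of a coalgebra with zero differential, and let $f:A\rightsquigarrow W$. In this proof, $f_n$ is the restriction of $f$ to the \textit{degree} $n$ part of $\BB A$, with values in $W_n$. The differential of a generator of $\Omega\BB A$ only involves generators of lower degree. So the proof of Lemma \ref{lemma: homotopy} applies with degrees in place of weights. The contribution of $h_{n-1}$ to $f_n^h$ is $\delta h_{n-1}$, where $\delta$ is now the differential of $\hom(\BB A,W_n)$, and $A$ acts on $W_n$ through $f_0$. Up to a shift, this complex is a direct summand of the deformation complex of $A\to W_0\oplus W_n$, where the target is a square-zero extension placed in degree zero. Its quotient by the continuous cochains is thus acyclic.

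The map $f_0$ is continuous by assumption. Let $n\geq1$, and suppose that $h_{\leq n-2}$ has been chosen so that $f^h_{<n}$ is continuous. In degree $n+1$, the equation of $\infty$-morphisms expresses $\delta f_n^h$ in terms of $f^h_{<n}$ and of the structure maps of $W$. So $\delta f^h_n$ is continuous, and $f^h_n$ is continuous up to a coboundary. We remove this coboundary by choosing $h_{n-1}$. In the end, $f^h$ is continuous.

By (F1)--(F3), it follows that $\epsilon_A=q^*$ for some $q\in[\RR A^\circ,C]$. The identity $\eta_C^*\epsilon_A=\id$ gives $\HH_*(q\eta_C)=\id$. It also gives $(\eta_Cq)^*\epsilon_A=\epsilon_A$, so that $\eta_Cq=\id$. Hence $C$ is coreflexive.
\end{proof}

All the finiteness properties that we deduce from reflexivity come from one remark in linear algebra.

\begin{lemma}\label{lemma: finiteness}
Let $V$ be a vector space, $N\subseteq V^*$ a subspace, and $N^\perp\subseteq V^{**}$ its annihilator. If the space $V\cap N^\perp$ of continuous functionals has finite codimension in $N^\perp$, then $V^*/N$ is finite dimensional.
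\end{lemma}

\begin{proof}
Let $V'=V\cap N^\perp$. The surjection $V^*\to(V')^*$ vanishes on $N$, so $V'\subseteq(V')^{**}\subseteq N^\perp$. A vector space of finite codimension in its double dual is finite dimensional. Hence $V'$ and $N^\perp=(V^*/N)^*$ are finite dimensional.
\end{proof}

Away from degree zero, the finite type hypothesis of \cite{RiL} cannot be improved for the three classical operads.

\begin{Proposition}
Let $B$ be an $\mathcal A_\infty$, $\CC_\infty$ or $\mathcal L_\infty$-algebra whose homology lies in degrees $\geq1$, or in degrees $\leq-1$. It is reflexive if and only if its homology is of finite type.
\end{Proposition}

\begin{proof}
Only necessity remains to be shown. We may assume that $B=C^*$, with $C$ coreflexive and $d_C=0$. Suppose that $n$ is the degree closest to zero with $B_n$ infinite dimensional. An operation of arity $r\geq 2$ has degree $r-2$, so it sends $a_1,\dots,a_r$ into $B_n$ only if $\sum(|a_i|+1)=n+2$. This forces every $|a_i|$ to be closer to zero than $n$. The values of the operations thus span a subspace $N\subseteq B_n$ of at most countable dimension. A functional on $B_n/N$ is a morphism to the trivial algebra $s^n\kk$, so it is continuous. By Lemma \ref{lemma: finiteness}, $B_n$ has countable dimension. This is impossible for an infinite dimensional dual.
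\end{proof}

\section{Examples: associative algebras}

We now take $\OO=\Ass$ and express goodness in terms of $\Ext$ groups.

\subsection{Serre's condition}
Let $\Lambda$ be a unital graded algebra. Coalgebras and comodules are unions of their finite dimensional subobjects \cite{Swe}. Therefore $\Lambda^\circ=\colim(\Lambda/I)^*$ and $\widehat\Lambda=\lim\Lambda/I$, where $I$ runs over the cofinite ideals. The $\Lambda^\circ$-comodules are the locally finite $\Lambda$-modules, and we call their duals \textit{compact} modules. A non-zero compact module has a finite dimensional simple quotient. We refer to this as Nakayama's lemma.

For finite dimensional modules $S$ and $T$, set
\[
\Ext_\ct(S,T)=\colim_I\Ext_{\Lambda/I}(S,T)~.
\]
It is computed by the cobar complex of $\Lambda^\circ$, so it agrees with $\Ext$ in locally finite modules and with $\Ext$ in compact modules.

\begin{Definition}[Serre's condition]
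The algebra $\Lambda$ satisfies \textit{Serre's condition} if $\Ext_\ct(S,T)\to\Ext_\Lambda(S,T)$ is bijective for all finite dimensional modules $S$ and $T$.
\end{Definition}

By the five lemma, it is enough to check this on simple modules.

\begin{Proposition}\label{prop: serre}
A graded associative algebra $H$ is good if and only if $\Lambda=H^+$ satisfies Serre's condition. Consequently, all $\mathcal A_\infty$-algebras with homology $H$ are reflexive if and only if $\Lambda=\widehat\Lambda$ and $\Lambda$ satisfies Serre's condition.
\end{Proposition}

\begin{proof}
We use the Koszul dual cooperad, whose deformation complexes are Hochschild complexes without their arity zero term. For an $H^\circ$-bicomodule $N$, the quotient of the Hochschild complex with coefficients in $N^*$ by its continuous part is
\[
Q(N)=\hom\big(N,\,(H^{\otimes\bullet})^*/(H^\circ)^{\otimes\bullet}\big)~.
\]
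Any coalgebra over $H^\circ$ is a bicomodule, and any bicomodule $N$ gives the coalgebra $H^\circ\oplus N$. So $H$ is good if and only if every $Q(N)$ is acyclic.

The functor $Q$ is exact and sends colimits to limits. Any $N$ has a continuous transfinite filtration with finite dimensional simple quotients. The limit of a continuous well-ordered tower of surjections with acyclic kernels, starting from zero, is acyclic. It is thus enough to test simple bicomodules. Their duals are bimodules over a finite dimensional semisimple quotient $R$ of $\Lambda$. Since $R\otimes R^{\mathsf{op}}$ is semisimple, they are summands of shifts of $\hom(R^*,R)$. Finally, for $N^*=\hom(S,T)$, the two Hochschild complexes compute $\Ext_\ct(S,T)$ and $\Ext_\Lambda(S,T)$. This proves the first claim, and the second follows from Theorem \ref{thm: main}.
\end{proof}

\begin{Example}
Let $H$ have the zero product. Then $H^\circ=H^*$, and Serre's condition reads $(H^*)^{\otimes n}=(H^{\otimes n})^*$ for all $n$. So $H$ is reflexive if and only if all $H^{\otimes n}$ are of finite type. Corollary \ref{cor: tensor finite} is therefore the best statement which is valid for all operads and only involves the underlying graded module. In particular, finite type alone is not enough.
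\end{Example}

\subsection{Semi-local algebras}
We call $\Lambda$ \textit{semi-local} if it has finitely many finite dimensional simple modules up to shift. Its \textit{radical} $J$ is the intersection of their annihilators, and $R=\Lambda/J$ is finite dimensional and semisimple.

\begin{Proposition}\label{prop: semilocal}
Let $\Lambda$ be semi-local and half-bounded. The following are equivalent.
\begin{enumerate}
\item We have $\Lambda=\widehat\Lambda$, and $\Lambda$ satisfies Serre's condition.
\item We have $\Lambda=\lim\Lambda/J^n$, and $\Tor_s^\Lambda(R,R)$ is of finite type for every $s$.
\end{enumerate}
If every $\Tor^\Lambda_s(R,R)$ is finite dimensional, then (2) implies (1) without any boundedness assumption.
\end{Proposition}

\begin{proof}
Every cofinite ideal contains a power of $J$. If $J/J^2=\Tor_1^\Lambda(R,R)$ is of finite type, then each $\Lambda/J^n$ is half-bounded of finite type, hence complete, and $\widehat\Lambda=\lim\Lambda/J^n$. We may therefore assume that $\Lambda=\widehat\Lambda$, and compare Serre's condition with the condition on $\Tor$.

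Say that $\Lambda$ is bounded below. If $V$ is bounded below and of finite type, then $\Lambda\otimes V=(\Lambda^\circ\otimes V^*)^*$. This module is projective both as a module and as a compact module, and every module map from it to a compact module is continuous. Suppose that we have an exact sequence of compact modules
\[
0\to M_s\to\Lambda\otimes V_{s-1}\to\cdots\to\Lambda\otimes V_0\to R\to0
\]
with all $V_i$ of this kind, starting with $M_0=R$. Either condition implies that $M_s/JM_s$ is of finite type. For the condition on $\Tor$, this follows from the exact sequence
\[
0\to\Tor^\Lambda_s(R,R)\to M_s/JM_s\to R\otimes V_{s-1}~.
\]
For Serre's condition, note that $\Ext^s_\Lambda(R,R^*)$ is the quotient of $\hom_\Lambda(M_s,R^*)=(M_s/JM_s)^*$ by the maps which extend to $\Lambda\otimes V_{s-1}$, and these are continuous. The group $\Ext^s_\ct(R,R^*)$ has the same description with continuous maps. So every functional on $M_s$ which vanishes on $JM_s$ is continuous, and Lemma \ref{lemma: finiteness} applies in each degree.

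Let $V_s\subseteq M_s$ be a complement of $JM_s$. By Nakayama's lemma, $\Lambda\otimes V_s\to M_s$ is onto, which extends the sequence. We obtain a resolution of $R$ by the modules $\Lambda\otimes V_s$. It shows that every $\Tor_s^\Lambda(R,R)$ is of finite type, and that $\Ext_\ct(R,T)=\Ext_\Lambda(R,T)$. As every finite dimensional simple module is a summand of a shift of $R$, both conditions hold.

For the last claim, the same argument works with $\Lambda/J^n$ and $V_s$ finite dimensional.
\end{proof}

\begin{Example}
Let $V$ be finite dimensional, in arbitrary degrees, and let $H=\prod_{n\geq1}V^{\otimes n}$ be the free absolute associative algebra on $V$. Then $J=H\cong H^+\otimes V$ is a free module, and Proposition \ref{prop: semilocal} applies. Every $\mathcal A_\infty$-algebra with homology $H$ is reflexive. If $V$ has elements of degrees $1$ and $-1$, then $H$ has uncountable dimension in every degree.
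\end{Example}

\subsection{Reflexivity is not a property of the homology}
The following example shows that no condition on the homology algebra can single out all reflexive $\mathcal A_\infty$-algebras.

\begin{Counterexample}\label{counterexample}
Let $V$ have a basis $x,y,z,t$ in degree $0$ and $\alpha,\beta,\gamma$ in degree $1$. Let $A=\prod_{n\geq1}V^{\otimes n}$, with the continuous differential
\[
d\alpha=yx-xy~,\qquad d\beta=yz~,\qquad d\gamma=ty~.
\]
It is the dual of a conilpotent dg coalgebra. We claim that $A$ is reflexive and that $H=\HH_*(A)$ is not.

We check the conditions of Proposition \ref{prop: connective}. The ring $H_0^+$ is local, and its maximal ideal is finitely generated as a left ideal. The powers of this ideal are thus closed and cofinite, and every cofinite ideal contains one of them. So every morphism $H_0\to D^*$ is continuous. By the filtration argument of Proposition \ref{prop: serre}, it remains to compare the deformation complexes with coefficients in $\kk$. For a compact dg module $M$, consider the bar complex $\hom(\bigoplus_{n\geq0}(sA)^{\otimes n}\otimes M,\kk)$ and its continuous part. Both are exact in $M$. For $M=A^+$, the usual contraction shows that the inclusion is a quasi-isomorphism. Filtering by the last letter exhibits $A\cong A^+\otimes V$ as a finite iterated extension of shifts of $A^+$. So the inclusion is a quasi-isomorphism for $M=A$, and then for $M=\kk$. Hence $A$ is reflexive.

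Now consider the cycles
\[
\zeta_n=\gamma x^nz-\sum_{i+j=n-1}tx^i\alpha x^jz-tx^n\beta~,
\]
and let $\lambda_n$ be the coefficient of the word $\gamma x^nz$. It vanishes on boundaries, since all their words contain $y$. The coefficient of $\gamma x^j$ in an element $\zeta\in A_1$ is the sum over $i$ of the coefficients of $tx^iyx^{j-i}$ in $d\zeta$, so it is zero when $\zeta$ is a cycle. Therefore $\lambda_n$ vanishes on $H_1H_0$, and it clearly vanishes on $H_0H_1$. Since $\lambda_n(\zeta_m)=\delta_{nm}$, the quotient $H/H^2$ is infinite dimensional in degree $1$. But every functional on $H/H^2$ belongs to $H^\circ$. By Lemma \ref{lemma: finiteness}, $H$ is not complete.
\end{Counterexample}

\section{Applications to commutative algebras}

For $\OO=\Com$, the cohomological condition often holds automatically, and we obtain explicit classifications.

\begin{lemma}\label{lemma: harrison}
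A graded commutative algebra $H$ such that $H^+$ satisfies Serre's condition is good over $\Com$.
\end{lemma}

\begin{proof}
The Sweedler duals of $H$ over $\Ass$ and over $\Com$ coincide. The deformation complexes for $\Com$ are Harrison complexes. By \cite{Bar}, they are direct summands of Hochschild complexes, through a projector given in arity $n$ by an element of $\mathbb Q[\mathbb S_n]$. This projector preserves continuous cochains and commutes with $c^\sharp$. We conclude by Proposition \ref{prop: serre}.
\end{proof}

\begin{Proposition}\label{prop: noetherian}
Let $B$ be a $\CC_\infty$-algebra such that $\Lambda=\HH_*(B)^+$ is Noetherian. Then $\HH_*(\RR B^\circ)\cong\HH_*(B)^\circ$, and $B$ is reflexive if and only if $\Lambda=\widehat\Lambda$.
\end{Proposition}

\begin{proof}
The even part $\Lambda_{\mathrm{ev}}$ is a central Noetherian subring over which $\Lambda$ is finite. Let $T$ be a locally finite module, and let $M$ be a finitely generated submodule of its injective hull. Then $M\cap T$ is finite dimensional, so it is killed by a cofinite ideal $I\subseteq\Lambda_{\mathrm{ev}}$. By the Artin--Rees lemma, $I^nM\cap T=0$ for $n$ large. Hence $I^nM=0$, and $M$ is finite dimensional. The injective hull of $T$ is thus locally finite. So a minimal injective resolution of a finite dimensional module computes both $\Ext_\ct$ and $\Ext_\Lambda$. Lemma \ref{lemma: harrison} and Theorem \ref{thm: main} now apply.
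\end{proof}

\begin{Example}
Let $|x|=2$ and $|y|=-2$. Any $\CC_\infty$-algebra with homology $\kk[x,y]/(xy)$ is reflexive. Any $\CC_\infty$-algebra $B$ with homology $\kk[x,y]/(xy-1)$ has $\RR B^\circ\simeq0$. These two homology algebras have the same underlying graded module.
\end{Example}

\begin{Definition}[Formally finite algebra]\label{def: formally finite}
A unital graded commutative algebra is \textit{formally finite} if it is a product $\prod_{i\in I}\Lambda^i$ such that:
\begin{enumerate}
\item each $\Lambda^i_0$ is a complete Noetherian local ring, with residue field finite over $\kk$;
\item each $\Lambda^i_n$ is a finitely generated $\Lambda^i_0$-module;
\item every ultrafilter on $I$ which is closed under intersections of $|\kk|$ sets is principal.
\end{enumerate}
\end{Definition}

The last condition can only fail if there is a measurable cardinal $\lambda$ with $|\kk|<\lambda\leq|I|$. Its role is classical, compare \cite{HR}.

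\begin{lemma}\label{lemma: ultrafilter}
Let $\Lambda=\prod_{i\in I}\Lambda^i$ be a product of graded local commutative algebras with residue fields finite over $\kk$. Condition (3) holds if and only if every unital morphism from $\Lambda$ to a finite extension of $\kk$ factors through a projection.
\end{lemma}

\begin{proof}
Such a morphism $\xi$ defines an ultrafilter $\mathcal U$ on $I$ through its values on idempotents. Suppose that $\mathcal U$ is not closed under intersections of $|\kk|$ sets. Then $I=\coprod_{a\in\kk}I_a$ with no $I_a$ in $\mathcal U$. Let $x\in\Lambda$ be equal to $a$ on $I_a$. For any non-zero polynomial $p$, the element $p(x)$ is invertible outside finitely many $I_a$, so $p(\xi(x))\neq0$. This is absurd. Under (3), $\mathcal U$ is therefore principal.

Conversely, suppose that $\mathcal U$ violates (3). There are at most $|\kk|$ finite extensions of $\kk$ up to isomorphism, each of cardinality $|\kk|$. So the ultraproduct of the residue fields along $\mathcal U$ is one of them, and the morphism from $\Lambda$ onto it factors through no projection.
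\end{proof}

\begin{theorem}\label{thm: graded com}
Let $H$ be a half-bounded graded commutative algebra. The following are equivalent.
\begin{enumerate}
\item Every $\CC_\infty$-algebra with homology $H$ is reflexive.
\item The algebra $H$ is complete.
\item The algebra $\Lambda=H^+$ is formally finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $H$ is bounded below. Theorem \ref{thm: main} shows that (1) implies (2).

Assume (2). A finite dimensional graded commutative algebra is a product of local ones. So $\Lambda=\widehat\Lambda$ is a product of graded local algebras $\Lambda^i$, indexed by all its cofinite maximal ideals. The condition on the index set follows from Lemma \ref{lemma: ultrafilter}. Fix $i$, and let $\mm$ and $\kappa$ be the maximal ideal and the residue field of $\Lambda^i$. A homogeneous functional on $\Lambda^i/\mm^2$ vanishes on a cofinite $\kappa$-subspace of $\mm/\mm^2$. Such a subspace is an ideal, so the functional is continuous. By Lemma \ref{lemma: finiteness}, $\mm/\mm^2$ is of finite type.

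Lift a homogeneous basis of $\mm/\mm^2$, and let $x_1,\dots,x_r$ be the lifts of degree zero. Let $F$ be spanned by the products of monomials in the other lifts with lifts of a basis of $\kappa$. There are finitely many lifts of negative degree, and they are nilpotent, so $F$ is of finite type. The continuous map $\kk[[x_1,\dots,x_r]]\otimes F_n\to\Lambda_n^i$ has dense image, since every cofinite ideal contains a power of $\mm$. It is therefore onto. Each $\Lambda_n^i$ is thus a finite module over $\kk[[x_1,\dots,x_r]]$, which proves (3).

Assume (3). Fix $i$ and let $\mm_0$ be the maximal ideal of $\Lambda_0^i$. The ideal $\mathfrak n$ generated by $\Lambda^i_{<0}$ is nilpotent. The powers of the ideal $\mathfrak p$ generated by $\Lambda^i_{>0}$ eventually vanish in any given degree. So $\Lambda^i$ is graded local, with maximal ideal $\mm=\mm_0\Lambda^i+\mathfrak n+\mathfrak p$, and the $\mm$-adic and $\mm_0$-adic topologies agree in each degree. Hence $\Lambda^i=\lim\Lambda^i/\mm^n$. Consider the modules which are bounded below and degree-wise finitely generated over $\Lambda^i_0$. They are stable under submodules, and each is a quotient of a free module of the same kind. So every $\Tor_s^{\Lambda^i}(\kappa,\kappa)$ is of finite type. By Proposition \ref{prop: semilocal}, $\Lambda^i$ is complete and satisfies Serre's condition.

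By Lemma \ref{lemma: ultrafilter}, every finite dimensional quotient of $\Lambda$ factors through finitely many $\Lambda^i$. So $\Lambda=\widehat\Lambda$, and both kinds of $\Ext$ groups between finite dimensional modules are computed factor by factor. Lemma \ref{lemma: harrison} and Theorem \ref{thm: main} give (1).
\end{proof}

In contrast with Counter-Example \ref{counterexample}, the condition on homology is necessary for each non-negatively graded commutative algebra.

\begin{theorem}\label{thm: connective com}
Let $B$ be a $\CC_\infty$-algebra with homology in non-negative degrees. It is reflexive if and only if $\Lambda=\HH_*(B)^+$ is formally finite.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{thm: graded com}. Suppose that $B\simeq C^*$, with $C$ coreflexive and $d_C=0$. By Proposition \ref{prop: connective}, we have $\HH_0(B)^\circ=C_0$, so $\HH_0(B)$ is complete. By Theorem \ref{thm: graded com}, the ring $\Lambda_0=\prod_i\Lambda_0^i$ is formally finite. Each $\Lambda_n$ is a compact $\Lambda_0$-module, so $\Lambda$ splits accordingly as $\prod_i\Lambda^i$. Fix $i$, and let $\mm_0$ and $\kappa$ be the maximal ideal and the residue field of $\Lambda_0^i$. We show by induction on $n\geq1$ that $\Lambda^i_n$ is finitely generated.

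Localizing a strict model of $B^+$ gives a unital commutative dg algebra $A$ with homology $\Lambda^i$. Let $A'=\tau_{<n}A$. By induction, its homology is finitely generated over the Noetherian ring $\Lambda_0^i$. Killing cycles degree by degree gives a quasi-free resolution of $\kappa$ over $A'$ with finitely many generators in each degree. So the cotangent complex $\LL_{\kappa/A'}$ has homology of finite type. Since $\LL_{\kappa/\kk}=0$, the same holds for $\LL_{A'/\kk}\otimes_{A'}\kappa$.

The algebra $A'$ is obtained from $A$ by adjoining generators of degrees $\geq n+1$, and the Hurewicz theorem for cotangent complexes identifies $\HH_{n+1}(\LL_{A'/A}\otimes_{A'}\kappa)$ with $\Lambda^i_n/\mm_0\Lambda^i_n$. The transitivity sequence \cite{Qui} then gives an exact sequence
\[
\HH_{n+1}(\LL_{A'/\kk}\otimes_{A'}\kappa)\longrightarrow\Lambda^i_n/\mm_0\Lambda^i_n\longrightarrow\HH_n(\LL_{A/\kk}\otimes_A\kappa)~,
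\]
whose second map is induced by the universal derivation. This map has a finite dimensional kernel. So the functionals which factor through it have finite codimension in $(\Lambda^i_n/\mm_0\Lambda^i_n)^*$. Each of them is the composite of the trace $\kappa\to\kk$ with the map induced on $\HH_n$ by a morphism $B\to A\to\kappa\oplus s^n\kappa$ in the homotopy category. The target is finite dimensional, hence the dual of a coalgebra. As $C$ is coreflexive, these functionals are continuous. By Lemma \ref{lemma: finiteness}, $\Lambda^i_n/\mm_0\Lambda_n^i$ is finite dimensional, and by Nakayama's lemma $\Lambda_n^i$ is finitely generated.
\end{proof}

\end{document}
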